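\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sk}{\mathsf{sk}}
\newcommand{\FO}{\mathsf{FindOne}}
\newcommand{\M}{\mathcal{M}}

\title{A Simple and Optimal Sketch for\\ $k$-Edge Connectivity Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a \emph{$k$-connectivity certificate} can be computed in a dynamic graph stream with $O(n\log^2 n\cdot\max\{k,\log n\})$ bits of space. This implies the $O(n\log^2 n\cdot\max\{k,\log n\log k\})$ bound of Sawettamalya and Yu (SOSA'26), and it removes the $\log k$ factor that separated their bound from the known lower bounds for $k\le n^{1-\Omega(1)}$. The main observation is that the spanning forest sketch of Ahn, Guha, and McGregor (SODA'12), enlarged by a constant factor, already contains a $(\log n)$-connectivity certificate. The proof adds one union bound to the usual analysis of that sketch. It needs no cut counting, no $k$-sparse recovery, and no Chernoff bound.
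\end{abstract}

\section{Introduction}

A graph is $k$-edge-connected if each of its cuts is crossed by at least $k$ edges. We are interested in deciding this property and in exhibiting a witness for the answer, in the sense of Sawettamalya and Yu~\cite{SY26}.

\begin{definition}[$k$-Connectivity Certificate]
A \emph{$k$-connectivity certificate} of a graph $G=(V,E)$ is either
\begin{enumerate}
\item[$(+)$] a $k$-edge-connected spanning subgraph of $G$, or
\item[$(-)$] a cut $(S,\overline S)$ crossed by fewer than $k$ edges of $G$, together with all of those edges.
\end{enumerate}
\end{definition}

As in~\cite{SY26}, the graph is simple, and the input is fixed independently of the algorithm's random bits.

\begin{problem}[$k$-Connectivity Certificate in Dynamic Streams]
The integers $n$ and $k$ are known in advance. Read once a sequence of edge insertions and deletions on $n$ vertices, and then report a $k$-connectivity certificate of the final graph $G$.
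\end{problem}

Ahn, Guha, and McGregor~\cite{AGM12} showed how to recover a spanning forest from a linear sketch of $O(n\log^3 n)$ bits, the \emph{AGM sketch}. With $k$ copies of it they solved the problem in $O(kn\log^3 n)$ bits. Sawettamalya and Yu~\cite{SY26} lowered the space to $O(n\log^2 n\cdot\max\{k,\log n\log k\})$ bits, with failure probability $n^{-5}$.\footnote{For $k=1$, the factor $\log k$ is to be read as $1$, since their sketch includes an AGM sketch.} We know of no later improvement or simplification of their theorem.

As for lower bounds, Robinson~\cite{Rob23} proved that $\Omega(kn\log^2(n/k))$ bits are necessary. Nelson and Yu~\cite{NY19} proved that spanning forests require $\Omega(n\log^3 n)$ bits, and it is observed in~\cite{SY26} that their argument also applies to certificates. For $k\le n^{1-\Omega(1)}$, the two bounds combine to $\Omega(n\log^2 n\cdot\max\{k,\log n\})$.

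\paragraph{Our Contributions.}
We give a simpler proof of the theorem of~\cite{SY26}, and the proof yields a stronger statement.

\begin{theorem}\label{thm:main}
A $k$-connectivity certificate can be computed in one pass over a dynamic stream, with probability at least $1-n^{-5}$, in $O(n\log^2 n\cdot\max\{k,\log n\})$ bits of space.
\end{theorem}

The space bound includes the random seeds and the workspace of the decoder, which runs in polynomial time. It meets the lower bound above, and so closes the gap for $k=o(\log n\log\log n)$ that was the first open problem of~\cite{SY26}.

Apart from the seeds, the memory consists of one string per vertex, determined by the edges at that vertex. The same proof therefore applies to distributed sketching.

\begin{corollary}
Suppose that each vertex knows its incident edges and that public randomness is available. From one message of $O(\log^2 n\cdot\max\{k,\log n\})$ bits per vertex, a referee can find a $k$-connectivity certificate with probability at least $1-n^{-5}$.
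\end{corollary}

\subsection{Brief description of our algorithm}

\paragraph{Previous Approaches.}
The AGM sketch simulates $O(\log n)$ rounds of Bor\r{u}vka's algorithm. In each round, every current component asks a fresh sketch for an outgoing edge, and it receives one with constant probability. For larger $k$, one extracts a spanning forest, deletes it from the unused sketches, and repeats~\cite{NI92,AGM12}. Each unit of connectivity thus costs $O(\log n)$ rounds.

Sawettamalya and Yu start from an AGM spanning forest and double its connectivity $\log k$ times. Each doubling recovers many edges from every near-minimum cut of the current subgraph. This calls for a second kind of sketch, built from sparse recovery and analyzed by Chernoff bounds under limited independence. It also calls for the theorem of Karger and Stein~\cite{KS96} that there are only polynomially many near-minimum cuts.

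\paragraph{Our Approach.}
We keep the AGM sketch and change how it is decoded. Let $\ell=\lceil\log_2 n\rceil$, and take $T=O(\ell)$ rounds. Bor\r{u}vka's algorithm still succeeds if it skips $\ell$ of these rounds, except with probability $n\cdot 0.9^{T-\ell}$. There are only $\binom T\ell\le(eT/\ell)^\ell$ ways to choose the skipped rounds. So when $T/\ell$ is a large constant, with high probability the algorithm succeeds for \emph{every} choice.

We perform all of these runs side by side, and after each round we delete the edges it collected, so that different rounds collect different edges. Now take a cut that still has an uncollected edge at the end. Whichever $\ell$ rounds are skipped, one of the other rounds has collected an edge of this cut. Hence we hold more than $\ell$ of its edges. In this way $O(\ell)$ rounds provide $\ell$ units of connectivity, and $\lceil k/\ell\rceil$ repetitions prove the theorem.

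Of the ingredients of~\cite{SY26}, only the AGM sketch remains, and we prove everything we need about it.

\subsection{Other related works}

Most of our tools are standard. Summing vertex sketches and deleting recovered edges by linearity are both from~\cite{AGM12}. Our analysis of a single run, which tracks the expected number of unfinished components and treats a missing answer differently from a wrong one, follows~\cite{GKKT15} and~\cite[Appendix~A]{NY19}. What we add is the simultaneous execution of the runs that skip rounds, and the union bound over them.

That step has relatives in the study of random subgraphs. The principle that an overwhelmingly likely connection must survive a few deletions is familiar from percolation~\cite{ACCFR83}, and it was used for vertex connectivity under sampling in~\cite{CGGHK17}. Ghaffari and Kuhn~\cite{GK13} and Aamand et al.~\cite{AKLPRT23} analyze the connectivity of sampled graphs layer by layer in place of counting cuts. In the cut-query model, Apers et al.~\cite{AEGLMN22} grow the forests of a certificate together by a different parallel version of Bor\r{u}vka's algorithm.

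Recent work on dynamic streams determines the space complexity of spanning forests at every failure probability~\cite{CCMW26}. It also determines, up to polylogarithmic factors, that of approximate minimum cut~\cite{LNSW26} and of weighted cut sparsification~\cite{LMW26}.

\section{Useful Subroutine: \texorpdfstring{$\FO$}{FindOne}}

Our only subroutine finds one element of a set with constant probability. It may give up by answering $\bot$, but it is rarely wrong. We write $\triangle$ for symmetric difference and $\oplus$ for bitwise XOR.

\begin{lemma}[$\FO$]\label{lem:find}
Let $m\ge2$ and $0<\delta\le1/45$. There is a random map $\sk$ from subsets of $[m]$ to strings of $O(\log m\log(m/\delta))$ bits, specified by a seed of $O(\log(m/\delta))$ bits, such that $\sk(X\triangle Y)=\sk(X)\oplus\sk(Y)$. There is also a query algorithm that, given the seed and $\sk(X)$, answers with an element of $[m]$ or with $\bot$. For every fixed $X\subseteq[m]$:
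\begin{enumerate}
\item The answer is \emph{wrong}, meaning that it lies in $[m]\setminus X$, with probability at most $\delta$.
\item If $X\neq\emptyset$, the answer lies in $X$ with probability at least $1/5$.
\end{enumerate}
\end{lemma}

This is a weak form of $\ell_0$-sampling, and both the statement and the construction are well known; see~\cite{JST11,CF14,GKKT15}. A reader who knows them can go directly to Section~\ref{sec:alg}.

\subsection{Proof of Lemma~\ref{lem:find}}

\paragraph{Sketch description.}
Let $L=\lceil\log_2 m\rceil+1$, and let $K$ be the smallest field of characteristic two with $|K|\ge(L+1)m/\delta$. The seed consists of a pairwise independent hash function $h:[m]\to\{0,\dots,2^L-1\}$ with uniform values (a random affine map over $\mathbb F_{2^L}$), and an independent uniform element $z\in K$. For each level $j=0,\dots,L$, let $X_j=\{i\in X:h(i)<2^j\}$ and store
\[
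a_j=\bigoplus_{i\in X_j} i
\qquad\text{and}\qquad
f_j=\sum_{i\in X_j}z^i\in K .
\]
The size bounds and the identity $\sk(X\triangle Y)=\sk(X)\oplus\sk(Y)$ are immediate.

\paragraph{Answering a query.}
Level $j$ \emph{passes} if $a_j\in[m]$ and $f_j=z^{a_j}$. Return $a_j$ for the first level that passes, or $\bot$ if none does.

\paragraph{Analysis.}
Fix $h$. If $a_j\in[m]\setminus X$, then $\sum_{i\in X_j}z^i-z^{a_j}$ is a nonzero polynomial in $z$ of degree at most $m$, so level $j$ passes with probability at most $m/|K|$. Summing over the levels proves the first item.

Now let $X\ne\emptyset$. The expectation $\mathbb E|X_j|=2^{j-L}|X|$ is at most $1/2$ at level $0$, doubles at each level, and is at least $1$ at level $L$. So at some level $j$ it takes a value $\mu\in[1/3,2/3]$. By pairwise independence,
\[
\Pr\bigl(|X_j|=1\bigr)\ \ge\ \sum_{i\in X}\Bigl(\Pr(i\in X_j)-\sum_{i'\in X\setminus\{i\}}\Pr(i,i'\in X_j)\Bigr)\ \ge\ \mu-\mu^2\ \ge\ \frac29 .
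\]
A level with $|X_j|=1$ always passes. The answer is therefore neither $\bot$ nor wrong with probability at least $2/9-\delta\ge1/5$. \qed

\section{Our Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. We may assume $n\ge3$. We may also assume $k\le n$, because $G$ is never $n$-edge-connected, and a negative certificate for $n$ serves for every larger $k$. Set
\[
\ell=\lceil\log_2 n\rceil,\qquad T=120\ell,\qquad B=\lceil k/\ell\rceil,\qquad \delta=2^{-24\ell}.
\]
We identify a set of edges with the graph it forms on the full vertex set $V$.

\subsection{Sketch description}

Number the vertex pairs $1,\dots,m$, where $m=\binom n2$. For an edge set $A$ and a set $S\subseteq V$, let $\partial_A(S)$ be the set of edges of $A$ with exactly one endpoint in $S$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\smallskip
\centerline{\textbf{The sketch}}
\medskip
There are $B$ \emph{blocks} of $T$ \emph{rounds} each. For every $(b,t)\in[B]\times[T]$, draw an independent map $\sk_{b,t}$ from Lemma~\ref{lem:find} with parameters $m$ and $\delta$. The sketch $\M_{b,t}$ consists of its seed and the $n$ strings $\sk_{b,t}(\partial_A(\{v\}))$ for $v\in V$, where $A$ is the current edge set.
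\smallskip
\end{minipage}}
\end{center}

When we XOR the strings of the vertices in $S$, each edge inside $S$ appears twice and cancels:
\[
\bigoplus_{v\in S}\sk_{b,t}(\partial_A(\{v\}))=\sk_{b,t}(\partial_A(S)).
\]
To \emph{query $\M_{b,t}$ on $S$} is to apply the query algorithm of Lemma~\ref{lem:find} to this string.

\paragraph{Processing edge updates.}
All strings start at zero. To insert or delete an edge $e$, we XOR $\sk_{b,t}(\{e\})$ into the strings of its two endpoints, for every $(b,t)$.

\begin{claim}\label{clm:size}
The sketches occupy $O(n\log^2 n\cdot\max\{k,\log n\})$ bits.
\end{claim}
\begin{proof}
There are $BT\le120(k+\ell)$ sketches, and each has $O(n\log^2 n)$ bits.
\end{proof}

\subsection{Querying a certificate}

The decoder moves edges out of the sketched graph and into a subgraph $H$. Within a block, round $t$ moves a forest $F_t$. Let $\mathcal J$ be the family of all $\ell$-element subsets of $[T]$, so that
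\[
|\mathcal J|=\binom T\ell\le(120e)^\ell\le2^{9\ell}.
\]
We think of $J\in\mathcal J$ as a set of skipped rounds. After $t$ rounds of the current block, the run that skips $J$ has built the graph
\[
G^J_t=\bigcup_{s\le t,\ s\notin J}F_s .
\]
In particular, $G^J_0$ consists of $n$ isolated vertices.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\smallskip
\textbf{Algorithm 1:} Decoding the sketch.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item $H\gets\emptyset$
\item \textbf{for} each block $b=1,\dots,B$ \textbf{do}
\item \hspace{0.5cm}\textbf{for} each round $t=1,\dots,T$ \textbf{do}
\item \hspace{1cm}$F_t\gets\emptyset$
\item \hspace{1cm}\textbf{for} each $J\in\mathcal J$ and each connected component $C$ of $G^J_{t-1}$ \textbf{do}
\item \hspace{1.5cm}query $\M_{b,t}$ on $C$
\item \hspace{1.5cm}\textbf{if} the answer is a pair of vertices not yet connected in $F_t$, add it to $F_t$
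\item \hspace{1cm}add the edges of $F_t$ to $H$, and delete them from all sketches
\item compute a minimum cut $(S,\overline S)$ of $H$
\item \textbf{if} $|\partial_H(S)|\ge k$, output $H$; \textbf{otherwise} output $(S,\overline S)$ and $\partial_H(S)$
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

The next claim describes the effect of one block. It will cover positive and negative instances alike.

\begin{claim}\label{clm:block}
Suppose that at the start of block $b$ the sketches represent an edge set $E_0$ that is fixed independently of the seeds of this block. With probability at least $1-n^{-6}$, both of the following hold.
\begin{enumerate}
\item The forests $F_1,\dots,F_T$ are disjoint subsets of $E_0$.
\item Every cut crossed by an edge of $E_0\setminus(F_1\cup\dots\cup F_T)$ is crossed by more than $\ell$ of these forests.
\end{enumerate}
\end{claim}

\begin{proof}
We analyze an \emph{ideal} execution of the block, which uses the same seeds but replaces each wrong answer by $\bot$. Write $E_t=E_0\setminus(F_1\cup\dots\cup F_t)$. Throughout the queries of round $t$ the sketches represent $E_{t-1}$, so $F_t\subseteq E_{t-1}$, which gives the first item. The sets $\partial_{E_{t-1}}(C)$ queried in round $t$ are determined by the seeds of earlier rounds. Conditioned on those seeds, Lemma~\ref{lem:find} thus applies to each query of round $t$.

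There are at most $T|\mathcal J|n\le2^{7\ell}\cdot2^{9\ell}\cdot2^{\ell}$ queries. So except with probability $2^{17\ell}\delta=2^{-7\ell}$, no answer is replaced, and the real execution coincides with the ideal one. It remains to prove the second item for the ideal execution.

\medskip\noindent\emph{One run.}
Fix $J\in\mathcal J$. Call a component of $G^J_t$ \emph{live} if some edge of $E_t$ leaves it, and let $Z_t$ be the number of live components. As $t$ grows, components only merge and $E_t$ only shrinks. Every live component of $G^J_t$ therefore contains a live component of $G^J_{t-1}$, and $Z_t\le Z_{t-1}$.

Now let $t\notin J$, and let $Y$ be the number of live components of $G^J_{t-1}$ whose query in round $t$ returns an edge. Such an edge belongs to $E_{t-1}$, so the component at its other end is live too. By Line~7, its endpoints are connected in $F_t\subseteq G^J_t$. Hence each of these $Y$ components merges with at least one other live component, and $Z_t\le Z_{t-1}-Y/2$. Conditioned on the earlier seeds, the expectation of $Y$ is at least $Z_{t-1}/5$, so $\mathbb E Z_t\le0.9\,\mathbb E Z_{t-1}$.

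There are $119\ell$ rounds outside $J$. Since $Z_0\le n\le2^\ell$ and $0.9^7<1/2$,
\[
\Pr(Z_T>0)\ \le\ \mathbb E Z_T\ \le\ 2^\ell\cdot0.9^{119\ell}\ \le\ 2^{-16\ell}.
\]

\medskip\noindent\emph{All runs.}
By a union bound over $\mathcal J$, except with probability $2^{9\ell}\cdot2^{-16\ell}=2^{-7\ell}$,
\begin{equation}\label{eq:all}
\text{for every $J\in\mathcal J$, the endpoints of every edge of $E_T$ are connected in $G^J_T$.}
\end{equation}
Assume~\eqref{eq:all}, and consider a cut crossed by at most $\ell$ of the forests. Choose $J\in\mathcal J$ containing their indices. No edge of $G^J_T$ crosses the cut, so by~\eqref{eq:all} no edge of $E_T$ does. This is the second item.

The total failure probability is at most $2\cdot2^{-7\ell}\le n^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The blocks have independent seeds, so we may apply Claim~\ref{clm:block} to each in turn, conditioned on any successful outcome of the earlier ones. Since $B\le n$, all blocks succeed with probability at least $1-n^{-5}$. Suppose they do. Then the blocks add disjoint subsets of $E$ to $H$. An edge of $E\setminus H$ is left over by every block, so any cut that it crosses contains at least $B\ell\ge k$ edges of $H$. In other words, every cut $(S,\overline S)$ satisfies
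\[
|\partial_H(S)|\ge k\qquad\text{or}\qquad\partial_H(S)=\partial_E(S).
\]
If the minimum cut of $H$ has at least $k$ edges, then $H$ is a positive certificate. Otherwise its edges in $H$ are all of its edges in $G$, and Line~10 outputs a negative certificate.

Claim~\ref{clm:size} bounds the space used during the stream. The decoder also stores the at most $BTn$ edges of the forests, and it handles one set $J$ at a time. It can find the minimum cut of $H$ by $n-1$ augmenting-path flow computations. All of this fits in $O(BTn\log n)$ further bits, and it takes polynomial time because $|\mathcal J|\le(2n)^9$.
\end{proof}

\section{Open Problems}

Our decoder enumerates $\mathcal J$, so its running time is a polynomial of high degree. We have not tried to optimize it. Can a sketch of the same size be decoded in time $kn\cdot\mathrm{polylog}(n)$?

A gap in space also remains when $k=n^{1-o(1)}$. There the lower bound of~\cite{Rob23} is $\Omega(kn\log^2(n/k))$, while Theorem~\ref{thm:main} and the adjacency matrix give $O(\min\{kn\log^2 n,\,n^2\})$. It would be interesting to know whether $\log n$ can be replaced by $\log(n/k)$ in this range.

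\end{document}
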